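\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\hf}{\tfrac{1}{2}}
\newcommand{\st}{\tfrac{1}{16}}
\newcommand{\tV}{\tilde{V}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\tI}{\tilde{I}}
\newcommand{\tY}{\tilde{Y}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The framed characterization of the moonshine VOA]
{A direct proof of the framed characterization of the moonshine vertex
operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

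\begin{abstract}
We give a direct proof of the theorem of Lam and Yamauchi that a
holomorphic framed vertex operator algebra of rank $24$ with trivial
weight one subspace is the moonshine vertex operator algebra. The vertex
operators of the Leech lattice vertex operator algebra are written down
by means of a rank one lattice. No general theorem on the existence of
orbifolds or of simple current extensions is used.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Lambda$ be the Leech lattice. Frenkel, Lepowsky and Meurman
\cite{flm} built the moonshine vertex operator algebra (VOA)
\[
  V^\natural=V_\Lambda^+\oplus V_\Lambda^{T,+}
\]
from the lattice VOA $V_\Lambda$ and a lift $\theta$ of the isometry
$-1$. They conjectured that it is the only VOA of rank (central charge)
$24$ which has no vectors of weight one and is \emph{holomorphic}, that
is, has no irreducible module other than itself. Lam and Yamauchi
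confirmed this for framed VOAs, and the purpose of this article is to
simplify their proof.

\begin{thm}[\cite{ly1}]\label{main}
A holomorphic framed VOA $V$ of rank $24$ with $V_1=0$ is isomorphic to
$V^\natural$.
\end{thm}

The plan of \cite{ly1} is to choose two Ising vectors in the frame, to
orbifold $V$ by the product of their Miyamoto involutions, and to
recognize the result as $V_\Lambda$. The main work is to show that the
orbifold exists and is a rational, holomorphic VOA, so that the
characterization of $V_\Lambda$ by Dong and Mason \cite{dm3} applies. In
\cite{ly1} this is taken from the structure theory of framed VOAs
\cite{ly2}. Abe, Lam and Yamada \cite[Theorem A.1]{aly} showed that two
orthogonal Ising vectors suffice, using the regularity of fixed point
subalgebras \cite{cm}. A short version of their proof is given by Dong,
Jiang, Jing and Ren \cite[Proposition 2.5]{djjr}. It quotes the cyclic
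orbifold theorem (see \cite{ems}), which rests on \cite{cm} and on the
Verlinde formula for VOAs.

We keep the plan and remove this machinery. Two orthogonal Ising vectors
generate the fixed point subalgebra $A$ of a rank one lattice VOA $B$.
The vertex operators on the even part $V^+$ of $V$ are sums of tensor
products whose first factors are intertwining operators for $A$. Each of
these is the restriction of an intertwining operator for $B$. Replacing
the one by the other defines the vertex operators of $V^+$ on a larger
space $\tV$. They remain local for a simple reason: a series which is
local with the Heisenberg field of $B$ and kills $V^+$ must be zero. So
$\tV$ is a VOA. The vanishing of one residue gives $\dim\tV_1=24$, and
from this we read off that $\tV\cong V_\Lambda$. At no point do we have
to prove that $V^+$ or $\tV$ is rational, or that $\tV$ is holomorphic.
Structure codes, twisted modules for $V$, tensor categories and the
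theorem of \cite{dm3} are not used.

Beyond the general facts on VOAs recalled in Section 2, we quote the
representation theory of $A$ and $B$, Zhu's modular invariance theorem,
and three classical results stated in Section 3. The proof uses only two
members of the frame, so it also gives the theorem of \cite{aly}
(Theorem \ref{two}).

Several ideas are borrowed. The choice of the involution, the reason why
$\tV_1$ is abelian, and the return from $V_\Lambda^+$ to $V^\natural$
come from \cite{ly1}. The transformation law \eqref{branch} and the
relation $SD=JS$ are in \cite[Section 2.5]{djjr}. Lemma \ref{lift} is an
elementary instance of induction for simple current extensions
(cf.\ \cite{y}). The use of modular forms of weight two follows
\cite{s,dm3}, and the growth argument of Section 3 is adapted from
\cite{dm2}.

A uniqueness theorem for VOAs whose weight two subspace is the Griess
algebra was proved in \cite{dgl}. The recent preprint \cite{djjr} gives a
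computer-assisted proof that two orthogonal Ising vectors exist in every
strongly rational, holomorphic $V$ of rank $24$ with $V_1=0$. We do not
use either result.

\section{Ising vectors and a rank one lattice vertex operator algebra}

We begin with the definitions and the standard results that we need. All
VOAs are over $\C$. A VOA $W$ is of \emph{CFT-type} if
$W=\bigoplus_{n\ge0}W_n$ and $W_0=\C\vac$.

\begin{df}
An \emph{Ising vector} is a Virasoro element of weight two which
generates a copy of $L(\hf,0)$. Two Ising vectors are \emph{orthogonal}
if their vertex operators commute. A simple VOA is \emph{framed} if its
conformal vector is a sum of mutually orthogonal Ising vectors.
\end{df}

\begin{rem}\label{framed}
A framed VOA is of CFT-type, rational and regular \cite[Section 2]{dgh},
hence $C_2$-cofinite \cite{li2}.
\end{rem}

The following general facts will be used.

\begin{enumerate}
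\item[(F1)] A simple VOA $W$ is spanned by the vectors $v_nw$ for any
fixed $w\neq0$ \cite[Corollary 4.2]{dm1}. So if $W=\bigoplus_\lambda
W^\lambda$ is graded by an abelian group, the $\lambda$ with
$W^\lambda\ne0$ form a subgroup, and these $W^\lambda$ are irreducible
$W^0$-modules.
\item[(F2)] A simple VOA $W$ of CFT-type with $L(1)W_1=0$ has a
nondegenerate symmetric invariant bilinear form, unique up to a scalar
\cite{li1}.
\item[(F3)] Let $W$ be a vector space with a vector $\vac$ and an
operator $\partial$ killing $\vac$. Suppose given mutually local fields
$a(z)$ with $[\partial,a(z)]=\frac{d}{dz}a(z)$ and $a(z)\vac\in
a+zW[[z]]$, where $a$ runs over a linearly independent subset of $W$. If
their modes generate $W$ from $\vac$, then $W$ has a unique vertex
algebra structure with $Y(a,z)=a(z)$ \cite[Theorem 5.7.1]{ll}.
\item[(F4)] Let $W$ be rational, $C_2$-cofinite and of CFT-type, of rank
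$c$. For a module $M$ put $Z_M(a,\tau)=\tr_M\,o(a)q^{L(0)-c/24}$, where
$q=e^{2\pi i\tau}$ and $o(a)$ is the weight preserving mode of $a$. As
$M$ runs over the irreducible modules, these functions are holomorphic on
the upper half plane. If $a$ has weight $k$ for Zhu's operator
$L[0]=L(0)+\sum_{n\ge1}\frac{(-1)^{n-1}}{n(n+1)}L(n)$, they transform
with weight $k$ under a representation of $\SL_2(\Z)$ which does not
depend on $a$ \cite{z,dlm}.
\end{enumerate}

Let $A=L(\hf,0)\otimes L(\hf,0)$. This VOA is regular and $C_2$-cofinite,
and its irreducible modules are the nine modules
\[
  [h_1,h_2]=L(\hf,h_1)\otimes L(\hf,h_2),\qquad h_1,h_2\in\{0,\hf,\st\}.
\]
Its fusion rules are computed in each factor from
$\hf\times\hf=0$, $\hf\times\st=\st$ and $\st\times\st=0+\hf$, so they
are all $0$ or $1$ \cite{dmz}. We call $N=[h_1,h_2]$ \emph{even} if both
or neither of $h_1,h_2$ are $\st$, and \emph{odd} otherwise. We write
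$JN$ for the module obtained by interchanging $0$ and $\hf$ in both
entries.

Let $(h,h)=1$, let $B=V_{2\Z h}$ be the lattice VOA of $2\Z h$, and put
$B_j=V_{jh/2+2\Z h}$ for $j\in\Z/4\Z$. There is a nonzero intertwining
operator $B_i\times B_j\to B_{i+j}$ for all $i,j$ \cite{dl}. The
involution
\[
  \theta:\ h(-n_1)\cdots h(-n_k)e^\lambda\longmapsto
  (-1)^kh(-n_1)\cdots h(-n_k)e^{-\lambda}
\]
maps $B_j$ to $B_{-j}$ and satisfies $\theta Y(b,z)\theta=Y(\theta b,z)$
for $b\in B$. Its fixed point subalgebra $B_0^+$ is isomorphic to $A$,
and as $A$-modules
\begin{gather*}
  B_0^-\cong[\hf,\hf],\qquad
  \{B_2^+,B_2^-\}=\{[\hf,0],[0,\hf]\},\\
  B_1\cong B_3\cong[\st,\st];
\end{gather*}
see \cite{dmz} and \cite[Section 3]{dgh}. To each of the five even
modules $N$ we attach a $B$-module $\tN$ with an involution $g$:
\[
  (\tN,g)=
  \begin{cases}
    (B_j,\pm\theta) & \text{if } N=B_j^\pm,\ j=0,2,\\
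    (B_1\oplus B_3,\theta) & \text{if } N=[\st,\st].
  \end{cases}
\]
Then $\tN=N\oplus JN$, with $g=1$ on the first summand and $g=-1$ on the
second. The Heisenberg field $h(z)=\sum h(n)z^{-n-1}$ anticommutes with
$g$. Since $[h(1),h(-1)]=1$ and $h(\pm1)$ map the second summand into the
first, we have
\begin{equation}\label{gen}
  \tN=N+h(1)N+h(-1)N .
\end{equation}

\begin{lem}\label{vanish}
Let $M,M'$ be direct sums of modules $\tN$, and let $C$ be a formal
series in $z_1,\dots,z_r$ with coefficients in $\Hom(M,M')$. Suppose that
$\prod_i(y-z_i)^k\,[h(y),C]=0$ for some $k\ge0$. If $C$ kills the fixed
points of $g$ in $M$, then $C=0$.
\end{lem}

\begin{proof}
If $gw=w$, then $\prod_i(y-z_i)^k\,Ch(y)w=0$. The powers of $y$ in
$Ch(y)w$ are bounded below, and at $y=0$ the polynomial in front is a
monomial in the $z_i$. Looking at the lowest power of $y$, we get
$Ch(y)w=0$. Now apply \eqref{gen}.
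\end{proof}

\begin{lem}\label{lift}
Let $N_1,N_2,N_3$ be even. Every $A$-intertwining operator $I:N_1\times
N_2\to N_3$ is the restriction of a $B$-intertwining operator
$\tI:\tN_1\times\tN_2\to\tN_3$ such that $g\tI(x,z)w=\tI(gx,z)gw$.
\end{lem}

\begin{proof}
We first note that a $B$-intertwining operator $\tI$ which vanishes on
$N_1\times N_2$ is zero. Indeed, $\tI(x,z)$ is local with $h(y)$ by the
commutator formula, so $\tI(x,z)=0$ for $x\in N_1$ by Lemma \ref{vanish}.
The Jacobi identity then gives $\tI(h(n)x,z)=0$, and \eqref{gen} applies.

We may assume $I\neq0$. As the fusion rule is then $1$, it suffices to
find a nonzero $\tI$ compatible with $g$. By the fusion rules of $A$,
either none or exactly two of the $N_k$ are $[\st,\st]$, and in both
cases there are summands $B_i\subset\tN_1$, $B_j\subset\tN_2$ and
$B_{i+j}\subset\tN_3$. Take a nonzero intertwining operator $I_0$ among
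these, extend it by zero on the other summands, and put
\[
  \tI(x,z)w=I_0(x,z)w+gI_0(gx,z)gw .
\]
This is a $B$-intertwining operator compatible with $g$. If $N_1$ or
$N_2$ is $[\st,\st]$, the second term vanishes on $B_i\times B_j$, so
$\tI\ne0$. Otherwise $N_3$ is the fusion product of $N_1$ and $N_2$, and
$JN_3\not\cong N_3$. Hence $I_0$ maps $N_1\times N_2$ into $N_3$, and
$\tI=2I_0$ on $N_1\times N_2$. This is nonzero by the first paragraph.
\end{proof}

\section{The Leech lattice vertex operator algebra}

In this section we give a criterion for recognizing $V_\Lambda$ which
does not assume rationality. We quote three results. The third will be
needed only at the end of Section 4.

\begin{thm}[Conway \cite{c}]\label{conway}
A positive definite even unimodular lattice of rank $24$ without vectors
of norm $2$ is isometric to $\Lambda$.
\end{thm}

\begin{thm}[Feigin--Fuchs \cite{ff}]\label{feigin}
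The only nonzero proper ideal of the universal Virasoro VOA of central
charge $0$ is the one generated by its conformal vector.
\end{thm}

\begin{thm}[Dong \cite{d}]\label{dong}
The irreducible $V_\Lambda^+$-modules are $V_\Lambda^+$, $V_\Lambda^-$,
$V_\Lambda^{T,+}$ and $V_\Lambda^{T,-}$, of lowest weights $0$, $1$, $2$
and $3/2$.
\end{thm}

\begin{prop}\label{leech}
Let $W$ be a simple VOA of CFT-type and rank $24$ with $L(1)W_1=0$.
Suppose that the Lie algebra $W_1$ is abelian of dimension $24$, and that
$Z_W(\vac,\tau)$ converges on the upper half plane and is
$\SL_2(\Z)$-invariant. Then $W\cong V_\Lambda$, and every automorphism
which is $-1$ on $W_1$ is conjugate to $\theta$.
\end{prop}

\begin{proof}
By (F2), the form on $H=W_1$ given by $u_1v=(u,v)\vac$ is nondegenerate.
So $H$ generates a Heisenberg VOA $M(1)$ with a conformal vector $\om_H$
of central charge $24$. We have $W=M(1)\otimes\Omega$, where $\Omega$ is
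the space killed by all $u(n)$ with $u\in H$ and $n>0$
\cite[Theorem 1.7.3]{flm}. The series
\[
  \Theta(\tau)=\sum_{n\ge0}(\dim\Omega_n)q^n
  =\eta(\tau)^{24}Z_W(\vac,\tau)
\]
is a holomorphic modular form of weight $12$, so $\dim\Omega_n$ grows at
most polynomially.

The vector $\om-\om_H$ commutes with $M(1)$ and has central charge $0$.
If it were nonzero, it would generate a universal Virasoro VOA inside
$\Omega$, by Theorem \ref{feigin}. Then $\sum_{m\le n}\dim\Omega_m$ would
be at least the number of partitions of $n$, which is not polynomially
bounded. Hence $\om=\om_H$.

The operators $u(0)$, $u\in H$, are commuting derivations. Their
generalized eigenspaces $W^\lambda$, $\lambda\in H$, therefore grade $W$.
Since $\om=\om_H$, the only eigenvalue of $L(0)$ on $\Omega\cap
W^\lambda$ is $(\lambda,\lambda)/2$. Thus $\Omega\cap W^0=\C\vac$ and
$W^0=M(1)$. By (F1), $K=\{\lambda\mid W^\lambda\ne0\}$ is a group, and
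for $\lambda\in K$ the space $W^\lambda$ is the irreducible Fock module
$M(1,\lambda)$.

As $\Omega_0=\C\vac$ and $\Omega_1=0$, every nonzero $\lambda\in K$ has
$(\lambda,\lambda)\in\{4,6,8,\dots\}$. In particular $\Z$-independent
elements of $K$ have a nonsingular Gram matrix, so they are
$\C$-independent, and $K$ has rank $r\le24$. Being integral, $K$ lies in
the dual of a sublattice of rank $r$. So $K$ is a positive definite even
lattice, and its theta series is $\Theta$. As $y\to\infty$, modularity
gives $\Theta(i/y)\sim y^{12}$, while Poisson summation gives
$\Theta(i/y)\sim y^{r/2}(\det K)^{-1/2}$. Hence $r=24$ and $\det K=1$,
and $K\cong\Lambda$ by Theorem \ref{conway}.

We can now identify $W$ and $V_\Lambda$ as $M(1)$-modules. An
intertwining operator $M(1,\lambda)\times M(1,\mu)\to M(1,\lambda+\mu)$
is unique up to a scalar, so the two products differ by scalars
$c(\lambda,\mu)$, which are nonzero by (F1). Skew-symmetry and locality
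make $c$ a symmetric $2$-cocycle. It is therefore a coboundary, and
rescaling the $W^\lambda$ gives $W\cong V_\Lambda$
(cf.\ \cite[Proposition 5.3]{dm2}).

Finally, let $g$ be an automorphism which is $-1$ on $H$. Then $g\theta$
fixes $M(1)$, so it acts on the $W^\lambda$ through a character of
$\Lambda$. Thus $g\theta=e^{2\pi ix(0)}$ for some $x\in H$, and
$g=e^{\pi ix(0)}\theta e^{-\pi ix(0)}$.
\end{proof}

\section{Uniqueness of the moonshine vertex operator algebra}

Throughout this section $V$ is a simple, rational, $C_2$-cofinite,
holomorphic VOA of CFT-type and rank $24$ with $V_1=0$, and $e,f\in V$
are orthogonal Ising vectors. We identify the subalgebra they generate
with $A$. Its commutant $U$ has conformal vector $\om-e-f$ and rank $23$,
and as an $A\otimes U$-module
\[
  V=\bigoplus_N N\otimes U_N,\qquad U_N=\Hom_A(N,V),
\]
where $N$ runs over the nine irreducible $A$-modules. Let $V^+$ and $V^-$
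be the sums over the even and the odd $N$. By the fusion rules this is a
$\Z_2$-grading of $V$; it is given by the product of the Miyamoto
involutions of $e$ and $f$ \cite{m}. Define the $B\otimes U$-module
\[
  \tV=\bigoplus_{N\text{ even}}\tN\otimes U_N
     =V^+\oplus\bigoplus_{N\text{ even}}JN\otimes U_N .
\]
The involution $g$ acts on the first factors, with fixed point space
$V^+$. We write $h$ also for the vector $h(-1)\vac\in\tV$.

The weights of $\tV$ are easy to find. Passing from $N$ to $JN$ raises
the lowest weight by $1$ if $N=[0,0]$, lowers it by $1$ if $N=[\hf,\hf]$,
and preserves it otherwise. Since $V_1=0$, every summand $N\otimes u$ of
$V$ with $u$ homogeneous, other than $A$ itself, has lowest weight at
least $2$. Hence $\tV$ has finite-dimensional weight spaces, its weights
are nonnegative integers, and
\[
  \tV_0=\C\vac,\qquad
  \tV_1=\C h\oplus\bigl(\vac\otimes(U_{[1/2,1/2]})_1\bigr).
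\]
The operator $o(e)$ is $\hf$ on $h$ and $0$ on the second summand.
Therefore
\begin{equation}\label{wtone}
  g|_{\tV_1}=-1,\qquad \tr_{\tV_1}\,o(e)=\hf .
\end{equation}

\begin{prop}\label{exist}
The space $\tV$ is a simple VOA of CFT-type and rank $24$, and $g$ is an
automorphism whose fixed point subalgebra is the VOA $V^+$.
\end{prop}

\begin{proof}
For each triple of even modules with fusion rule $1$, fix a nonzero
intertwining operator $I:N_1\times N_2\to N_3$ and a lift $\tI$ as in
Lemma \ref{lift}. For $N_1=A$ take the module actions of $A$ and $B$. For
$x\otimes u\in N_1\otimes U_{N_1}$, the vertex operator on $N_2\otimes
U_{N_2}\subset V^+$ has the form
\begin{equation}\label{factor}
  Y(x\otimes u,z)=\sum_{N_3}I(x,z)\otimes\Phi(u,z),
\end{equation}
where $\Phi$, like $I$, depends on the triple. Indeed, a matrix
coefficient of $Y$ taken in homogeneous vectors of the second factors is,
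up to a power of $z$, an $A$-intertwining operator, and so a multiple of
$I$. Each $\Phi$ inherits from $Y$ and $I$ the lower truncation property
and the usual commutators with $L(0)$ and $L(-1)$. Define on
$\tN_2\otimes U_{N_2}$
\[
  \tY(x\otimes u,z)=\sum_{N_3}\tI(x,z)\otimes\Phi(u,z).
\]
For $v\in V^+$ the series $\tY(v,z)$ extends $Y(v,z)$, commutes with $g$,
and has the usual commutators with $L(0)$ and $L(-1)$. Since the weights
of $\tV$ are nonnegative integers, it is a field on $\tV$. It is local
with $h(y)$, because the $\tI(x,z)$ are.

Let $v,v'\in V^+$. By locality in $V$, for large $n$ the series
\[
  C=(z_1-z_2)^n\,[\tY(v,z_1),\tY(v',z_2)]
\]
kills $V^+$. Both fields are local with $h(y)$, so $[h(y),C]$ is
annihilated by a power of $(y-z_1)(y-z_2)$. Lemma \ref{vanish} gives
$C=0$.

Thus $h(z)$ and the $\tY(v,z)$ are mutually local. They create $h$ and
$v$ from $\vac$, and by \eqref{gen} their modes generate $\tV$. By (F3)
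with $\partial=L(-1)$, they make $\tV$ a vertex algebra containing $V^+$.
The modes of $\tY(\om,z)$ are the given operators $L(n)$, so $\tV$ is a
VOA of CFT-type and rank $24$. The map $g$ is an automorphism, since it
fixes $\vac$, commutes with the $\tY(v,z)$ and anticommutes with $h(z)$.

The sum $R$ of all proper ideals of $\tV$ has no component of weight $0$,
so it is a proper $g$-stable ideal. As $V^+$ is simple by (F1), we have
$R\cap V^+=0$, and $g=-1$ on $R$. Then $h(\pm1)R\subset R\cap V^+=0$, and
$[h(1),h(-1)]=1$ forces $R=0$.
\end{proof}

\begin{prop}\label{modular}
The function $Z_{\tV}(\vac,\tau)$ is holomorphic on the upper half plane
and $\SL_2(\Z)$-invariant, and $\dim\tV_1=24$.
\end{prop}

\begin{proof}
For $a\in A$, let $\xi(a,\tau)$ be the column of the nine functions
$Z_N(a,\tau)$. Let $b(\tau)$ be the column of the characters
$\tr_{U_N}q^{L(0)-23/24}$, which converge because that of $V$ does. Let
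$J$ be the permutation matrix of $N\mapsto JN$, and let $D$ be diagonal,
with entry $1$ for even $N$ and $-1$ for odd $N$. Then
\[
  Z_V(a,\tau)=\xi(a,\tau)^{t}\,b(\tau),\qquad
  Z_{\tV}(a,\tau)=\xi(a,\tau)^{t}\,\Pi\,b(\tau),
\]
where $\Pi=\hf(1+J)(1+D)$. The operators $L[0]$ of $A$ and $V$ agree on
$A$. If $L[0]a=ka$, then (F4) for $A$ reads
$\xi(a,-1/\tau)=\tau^kS\xi(a,\tau)$, where $S=S_0\otimes S_0$ and
\[
  S_0=\frac12\begin{pmatrix}1&1&\sqrt2\\1&1&-\sqrt2\\
  \sqrt2&-\sqrt2&0\end{pmatrix}
\]
is the transformation matrix of the Ising characters, in the order
$0,\hf,\st$. We have $S=S^t=S^{-1}$, $SD=JS$, $SJ=DS$ and $JD=DJ$. Hence
$S$ commutes with $\Pi$.

For $V$ the representation in (F4) is one-dimensional. It is trivial on
$\tau\mapsto\tau+1$, whose conjugates generate $\SL_2(\Z)$, so it is
trivial. Therefore
\[
  \xi(a,\tau)^t\bigl(Sb(-1/\tau)-b(\tau)\bigr)=0
  \qquad\text{for all }a\in A.
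\]
The nine one-dimensional top levels of the $N$ are separated by $o(e)$
and $o(f)$. So there are $a_N\in A$ such that $o(a_N)$ acts on the top
level of $N'$ as $\delta_{NN'}$. After the leading power of $q$ is
removed from each row, the matrix $(Z_{N'}(a_N,\tau))$ tends to the
identity as $\tau\to i\infty$. Hence
\begin{equation}\label{branch}
  b(-1/\tau)=Sb(\tau)
\end{equation}
for large $\mathrm{Im}\,\tau$, and so for all $\tau$. Since $S\Pi S=\Pi$,
it follows that $Z_{\tV}(a,-1/\tau)=\tau^kZ_{\tV}(a,\tau)$. The weights
of $\tV$ are integers, so $Z_{\tV}(a,\tau)$ is modular of weight $k$ for
$\SL_2(\Z)$, with at most a pole at the cusp. The case $a=\vac$ is the
first assertion.

Now take $a=e-\frac1{48}\vac$, for which $k=2$. Then
$Z_{\tV}(a,\tau)\,d\tau$ descends to a meromorphic differential on the
compactified modular curve whose only possible pole is the cusp. Its
residue there vanishes, so the constant term of $Z_{\tV}(a,\tau)$ is
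zero. By \eqref{wtone} this says
\[
  0=\tr_{\tV_1}\bigl(o(e)-\tfrac1{48}\bigr)=\hf-\tfrac1{48}\dim\tV_1 .
  \qedhere
\]
\end{proof}

\begin{thm}[cf.\ {\cite[Theorem A.1]{aly}}]\label{two}
Let $V$ be a simple, rational, $C_2$-cofinite, holomorphic VOA of
CFT-type and rank $24$ with $V_1=0$. If $V$ contains two orthogonal Ising
vectors, then $V\cong V^\natural$.
\end{thm}

\begin{proof}
By \eqref{wtone}, $g=-1$ on $\tV_1$. So brackets of elements of $\tV_1$
lie in $V^+_1=0$, and $L(1)\tV_1=0$ because $g$ fixes $\tV_0$. By
Propositions \ref{exist} and \ref{modular}, we can apply Proposition
\ref{leech} to $\tV$ and $g$. This gives $V^+\cong V_\Lambda^+$.

Since $V$ is holomorphic and $V_\Lambda^+$ is not, $V^-\ne0$. By (F1),
$V^-$ is an irreducible $V^+$-module. Its weights are integers at least
$2$, so $V^-\cong V_\Lambda^{T,+}$ by Theorem \ref{dong}. We may thus
identify $V$ with $V^\natural$ as a $V_\Lambda^+$-module.

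It remains to compare the products. They agree on $V^+\times V$, and by
skew-symmetry on $V^-\times V^+$. Normalize the invariant forms of $V$
and $V^\natural$ by $(\vac,\vac)=1$. For both forms $V^+\perp V^-$. They
agree on $V^+$ by (F2), and are proportional on $V^-$ by Schur's lemma.
After rescaling the identification on $V^-$, they are equal. For $u,v\in
V^-$ and $w\in V^+$, invariance gives
\[
  (Y(u,z)v,w)
  =\bigl(v,\,Y(e^{zL(1)}(-z^{-2})^{L(0)}u,z^{-1})w\bigr).
\]
The right side involves only the product on $V^-\times V^+$. So the
products agree on $V^-\times V^-$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{framed}, $V$ is rational, $C_2$-cofinite and of CFT-type.
Its frame consists of $48$ orthogonal Ising vectors. Apply Theorem
\ref{two} to any two of them.
\end{proof}

\end{document}
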